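\documentclass{amsart}
\usepackage{amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^{3}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pf}[1]{\emph{Proof of \ref{#1}.}}
\newcommand{\done}[1]{\hfill\fbox{\ref{#1}}\par\medskip}

\begin{document}
\title[Small polyhedra and their turnovers]{Small hyperbolic polyhedra and their turnovers:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rafalski's theorem that the small hyperbolic Coxeter polyhedra are exactly the generalized tetrahedra. We also reprove his companion theorem, which confines a singular turnover in a polyhedral orbifold to a tetrahedral piece and determines both the piece and the turnover when the piece has no finite vertex. The long case analysis in the original proof is replaced by one Gauss--Bonnet count.
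\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $P\subset\HH$ be a \emph{Coxeter polyhedron}, by which we mean a convex polyhedron of finite volume whose dihedral angles have the form $\pi/k$ with $k\geq2$ an integer. We call $k$ the \emph{label} of the edge. The reflections in the faces of $P$ generate a discrete group $G$. The quotient of $\HH$ by the orientation-preserving subgroup of $G$ is the \emph{polyhedral orbifold} $\OO_P$, the double of $P$.

The polyhedron $P$ is \emph{small} if cutting $\OO_P$ along its essential turnovers leaves one piece, bounded by turnovers and free of essential 2--suborbifolds (Definition \ref{D:small}). Our first purpose is to give a short proof of the main theorem of Rafalski's paper \cite{R12}:

\begin{theorem}\label{T:Small}
A Coxeter polyhedron in $\HH$ is small if and only if it is a generalized tetrahedron.
\end{theorem}

Most of \cite{R12} is occupied by the proof of a companion result, which extends work of Maclachlan \cite{Mac}. We prove this in full as well. Write $T[l,m,q;n,p,r]$ for the generalized tetrahedron $ABCD$ whose edges $AB$, $BC$, $AC$, $CD$, $AD$, $BD$ have labels $l,m,q,n,p,r$, in that order.

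\begin{theorem}\label{T:Turnovers}
Suppose that $\OO_P$ contains an immersed hyperbolic turnover that does not, up to homotopy, cover an embedded one.
\begin{enumerate}
\item The turnover lies in a unique component of the Dunbar decomposition of $\OO_P$, and that component comes from a generalized tetrahedron.
\item If $P$ is a generalized tetrahedron none of whose four vertices is finite, then up to symmetry $P=T[2,m,q;2,p,3]$ with $m,p\geq6$ and $q\geq3$, and the cone points of the turnover have orders $m$, $q$ and $p$.
\end{enumerate}
\end{theorem}

Theorem \ref{T:Small} descends from Thurston's \cite[Proposition 13.5.2]{Th}. Like Rafalski, we use Thurston's device of building suborbifolds from curves on $\partial P$, and in particular from the curve around a face. The proof in \cite{R12} applies Thurston's incompressibility criterion, collects all the compressions of that curve, and sorts the resulting configurations. We collapse the truncation faces at the outset. Then there are no compressions to collect, and incompressibility can be read from the Coxeter presentation. In the other direction, an innermost curve takes the place of normal surface theory.

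The saving is greater for Theorem \ref{T:Turnovers}. In \cite{R12}, part (1) rests on the main theorem of \cite{R10}. We use instead Serre's property FA \cite{Se}, in the way it was applied to Coxeter groups by Mihalik and Tschantz \cite{MT}. Part (2) is proved in \cite{R12} by developing the tetrahedron and showing, configuration by configuration, that certain planes are disjoint. We look instead at how the tetrahedra slice one triangle of the turnover. The tool is the combinatorial area of Casson and Lackenby \cite{La} (see also \cite{LT}). It shows that exactly one slice is a quadrilateral, and then determines the labels. Dissections of triangles and prisms by mirrors were studied earlier by Felikson \cite{F1,F2}. No lemma or theorem of \cite{R10} or \cite{R12} is used in our proofs.

\section{Definitions}\label{S:Defns}

A \emph{mirror} is the fixed plane of a reflection in $G$. Two faces are \emph{adjacent} if they share an edge. We use the following textbook facts \cite{Vi}, \cite[Section 5.5]{Hu}. The group $G$ is presented by one involution for each face and one relation $(st)^k=1$ for each edge, where $k$ is its label. Any subset of these generators, with the relations among them, presents the subgroup that it generates. The stabilizer of a point of $\HH$ is generated by the reflections in the mirrors through that point. Finite vertices of $P$ are trivalent. The outward unit normals of two non-adjacent faces have Lorentzian product at most $-1$.

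For orbifolds we follow \cite{BMP}. All 2--suborbifolds are connected, orientable and properly embedded. A \emph{turnover} is a sphere with three cone points. An \emph{orbifold disk} or \emph{orbifold ball} is the quotient of a disk or ball by a finite group of rotations. A 3--orbifold is \emph{irreducible} if each spherical 2--suborbifold bounds an orbifold ball. A 2--suborbifold $F$ is \emph{compressible} if it bounds an orbifold ball, or if some simple closed curve on $F$ bounds an orbifold disk in the 3--orbifold but none in $F$. It is \emph{essential} if it is incompressible, $\partial$--incompressible and not parallel into the boundary. Note that every simple closed curve on a turnover bounds an orbifold disk there. A compact irreducible 3--orbifold is \emph{small} if it has no essential 2--suborbifold and each of its boundary components is a turnover.

A \emph{truncation face} of $P$ is a compact triangular face whose three edges have label 2. The other faces are \emph{ordinary}. A face that meets a truncation face does so along an edge, and has right angles at both ends of that edge. No hyperbolic triangle has two right angles, so the truncation faces are disjoint. Collapsing each of them to a point turns the 1--skeleton of $P$ into a connected graph $\Lambda\subset S^2$, whose faces are the ordinary faces of $P$. We call a vertex of $\Lambda$ \emph{finite} if it is neither ideal nor a collapsed face. Two faces of $\Lambda$ share at most one edge, by convexity. Each has at least three sides, since otherwise it would come from a triangle with two right angles or a quadrilateral with four.

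Let $N_P$ be obtained from $\OO_P$ by deleting open regular neighborhoods of the cusps and the truncation faces. This is a compact irreducible orbifold. Concretely, it is $S^3$ with singular graph $\Lambda\subset S^2\subset S^3$, less a small ball about each non-finite vertex of $\Lambda$.

\begin{remark}\label{R:Dunbar}
The \emph{Dunbar decomposition} cuts $\OO_P$ along a maximal system of disjoint, non-parallel essential turnovers. It is unique up to isotopy, and its components contain no essential turnovers \cite{Du}, \cite[Theorem 4.8]{BMP}. As in \cite{R12}, we discard the components that are neighborhoods of truncation faces. The turnovers that do not bound such neighborhoods can be made totally geodesic, and they then cut $P$ along disjoint triangles perpendicular to $\partial P$ (see \cite[Section 2]{AR}). So the components are the orbifolds $N_{P'}$, where the \emph{pieces} $P'$ are the Coxeter polyhedra into which $P$ is cut. The planes of the truncation faces of the pieces, with their $G$--translates, form a locally finite family of disjoint planes. We call them the \emph{cutting planes}.
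\end{remark}

\begin{definition}\label{D:small}
The polyhedron $P$ is \emph{small} if the Dunbar decomposition of $\OO_P$ has just one component and this component is small. Equivalently, $N_P$ is small.
\end{definition}

In the projective model, take a tetrahedron all of whose edges meet $\HH$. Cut off each vertex lying outside the closed ball by its polar plane, which replaces that vertex by a truncation face. The result is a \emph{generalized tetrahedron}. By its \emph{vertices} we mean the four original points.

\begin{remark}\label{R:K4}
A Coxeter polyhedron is a generalized tetrahedron exactly when $\Lambda$ is the complete graph $K_4$. In one direction, none of the four original faces is a truncation face, as it would then be coplanar with the face truncating the opposite vertex. Conversely, let $\Lambda=K_4$, and let $\alpha_1,\dots,\alpha_4$ be the outward normals of the ordinary faces. Represent the vertex of $\Lambda$ opposite the $i$th face by a vector $v_i$, which is future-pointing for a finite or ideal vertex and is the outward normal for a truncation face. Then $\langle v_i,\alpha_j\rangle=0$ for $i\neq j$, and $\langle v_i,\alpha_i\rangle<0$. So the ordinary faces bound the tetrahedron spanned by the $v_i$, and $P$ is its truncation.
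\end{remark}

\section{Proof of Theorem \ref{T:Small}}\label{S:Small}

Identify the interior of $N_P$ with $S^3$ minus the non-finite vertices of $\Lambda$, and fix a collar $S^2\times[-1,1]$ of $S^2$. A disk $E\subset S^2$ whose boundary is transverse to $\Lambda$ determines the 2--suborbifold
\[
F_E=\partial\bigl(E\times[-1,1]\bigr),
\]
a sphere with cone points $\partial E\cap\Lambda$. It consists of $\partial E$ and a disk on each side of $S^2$, so up to isotopy it depends only on $\partial E$.

\begin{lemma}\label{L:Disk}
Every closed incompressible 2--suborbifold $F\subset N_P$ is isotopic to some $F_E$.
\end{lemma}

\pf{L:Disk} Recall the usual disk exchange. Let $D$ be a disk that misses $\Lambda$, with $D\cap F=\partial D$. Then $\partial D$ bounds an orbifold disk $D'\subset F$, and $D'$ has no cone point, because no sphere crosses $\Lambda$ exactly once. By irreducibility $D\cup D'$ bounds a ball missing $\Lambda$. The rest of $F$ lies outside this ball, since a ball contains no closed incompressible surface. So replacing $D'$ by $D$ is an isotopy of $F$.

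Now make $F$ transverse to $S^2$, with as few curves of intersection as possible. There is at least one curve, since $F$ does not lie in a ball. Every curve meets $\Lambda$, for otherwise we could exchange along an innermost disk in a face and lower the number. Let $E\subset S^2$ be an innermost disk, so that $E\cap F=\partial E$. We may assume that $F$ meets $E\times[-1,1]$ in the annulus $\partial E\times[-1,1]$. Exchange along $E\times\{1\}$ and then along $E\times\{-1\}$. The annulus contains cone points, so it survives both exchanges, and the result is $F_E$. \done{L:Disk}

\begin{lemma}\label{L:Clique}
Suppose that $N_P$ contains no essential turnover. Then any three pairwise adjacent faces of $\Lambda$ surround a trivalent vertex. If four faces are pairwise adjacent, then $\Lambda=K_4$.
\end{lemma}

\pf{L:Clique} Let $\partial E$ run through the three faces, crossing their three common edges once each. The turnover $F_E$ is not essential, so it bounds an orbifold ball or is parallel to a boundary component. Either way, $\Lambda$ meets one side of $F_E$ in a tripod, which proves the first claim. Four pairwise adjacent faces therefore give four trivalent vertices, joined in pairs by six edges. As $\Lambda$ is connected, this is all of $\Lambda$. \done{L:Clique}

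\pf{T:Small} Suppose first that $\Lambda=K_4$. The boundary of $N_P$ consists of turnovers, and we must show that no 2--suborbifold $F$ is essential. We may assume that $F$ is incompressible.

If $F$ has boundary, then an innermost curve of $\partial F$ bounds an orbifold disk $D\subset\partial N_P$. By incompressibility, $F$ is itself an orbifold disk. By irreducibility, it is parallel to $D$.

If $F$ is closed, we may take $F=F_E$. Passing to the complementary disk if necessary, we may also assume that $E$ contains at most two vertices. Then $\Lambda\cap E$ is a forest, and each of its components has at least two endpoints on $\partial E$. If the forest is empty, an arc or a tripod, then $F_E$ bounds an orbifold ball or is parallel to a boundary component. Otherwise the forest is disconnected or shaped like the letter H. Then some proper arc $\beta\subset E$ crosses $\Lambda$ at most once and has at least two endpoints of the forest on each side, so $\beta\times[-1,1]$ compresses $F_E$. Thus $P$ is small.

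Suppose conversely that $P$ is small. The boundary of $N_P$ consists of turnovers, so $\Lambda$ is trivalent. Choose a face $f$ of $\Lambda$, and let $f_1,\dots,f_n$ be its neighbors in cyclic order, where $n\geq3$. Each $f_i$ is adjacent to $f_{i+1}$, along an edge with some label $k_i$. By Lemma \ref{L:Clique}, applied to $f,f_i,f_j$, there are no other adjacencies among the $f_i$. The reflections in these faces therefore generate the subgroup
\[
\bigl\langle s_1,\dots,s_n \bigm| s_i^2,\ (s_is_{i+1})^{k_i}\bigr\rangle\subset G .
\]
Let $E$ be a regular neighborhood of $f$ in $S^2$. Then $F_E$ is the double of an $n$--gon in $P$ with sides on $f_1,\dots,f_n$, and the displayed group is the reflection group of that $n$--gon. Hence $\pi_1(F_E)$ injects into $G$.

Suppose that $n\geq4$. Then $F_E$ is not spherical, and a simple closed curve that bounds no orbifold disk in $F_E$ has infinite order in $\pi_1(F_E)$. Such a curve bounds no orbifold disk in $N_P$ either. So $F_E$ is incompressible. It is not a turnover, so it is essential, which is a contradiction. Thus $n=3$, the faces $f,f_1,f_2,f_3$ are pairwise adjacent, and $\Lambda=K_4$ by Lemma \ref{L:Clique}. \done{T:Small}

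\section{Turnovers in Polyhedral Orbifolds}\label{S:Turnovers}

As in \cite{R10,R12}, an immersed hyperbolic turnover is understood to be $\pi_1$--injective. Its group $H\subset G$ is generated by two rotations whose product is a rotation. The three axes are perpendicular to a plane $\Pi$, on which $H$ acts as a cocompact triangle group \cite[Chapter IX.C]{Mas}, and we take the immersion to be $\Pi/H\to\OO_P$. Every nonempty closed convex $H$--invariant subset of $\HH$ contains $\Pi$, the convex hull of the limit set. Under the hypothesis of Theorem \ref{T:Turnovers}, $\Pi$ is not a cutting plane.

The first lemma is well known (compare \cite{MT}).

\begin{lemma}\label{L:FA}
If $H$ lies in a finitely generated Coxeter group, then it is conjugate into the subgroup generated by a set $J$ of standard generators whose pairwise products have finite order.
\end{lemma}

\pf{L:FA} Choose $J$ minimal such that $H$ is conjugate into $\langle J\rangle$. If $s,t\in J$ and $st$ has infinite order, then $\langle J\rangle$ is the amalgam of $\langle J\setminus\{s\}\rangle$ and $\langle J\setminus\{t\}\rangle$ over $\langle J\setminus\{s,t\}\rangle$. But if two automorphisms of a tree and their product each fix a vertex, then they fix a common vertex \cite[Section I.6.5]{Se}. So $H$ is conjugate into a factor, contrary to minimality. \done{L:FA}

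\begin{lemma}\label{L:Triangle}
The reflections in the mirrors perpendicular to $\Pi$ generate a group $R\supset H$, which acts on $\Pi$ as the reflection group of a compact triangle $\Delta$. If $\Pi$ meets a cutting plane, then it equals that plane.
\end{lemma}

\pf{L:Triangle} A rotation in $G$ fixes a generic point of its axis, so it is a product of reflections in mirrors containing the axis. Hence $H\subset R$. Thus $R$ acts on $\Pi$ as a cocompact discrete reflection group, and a chamber $\Delta$ is a compact polygon. If $\Delta$ had more than three sides, then no three sides would be pairwise adjacent, and $H$ would be finite by Lemma \ref{L:FA}.

Let $M_1,M_2,M_3$ be the mirrors perpendicular to $\Pi$ along the sides of $\Delta$. Suppose that a cutting plane $\Sigma$ meets $\Pi$. Translating by $R$, we may assume that it meets $\Delta$. Then it meets two of the $M_i$ that are different from $\Sigma$. The reflection in either one carries $\Sigma$ to a cutting plane that meets $\Sigma$, hence to $\Sigma$ itself. So $\Sigma$ is perpendicular to both mirrors, and therefore to their common line. The plane $\Pi$ is also perpendicular to this line and meets $\Sigma$, so $\Pi=\Sigma$. \done{L:Triangle}

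When $H$ is a maximal orientable triangle subgroup, it follows that $H$ has index two in $R$. This is the case of \cite[Theorem 1.3]{R12} on which the classification in that paper relies.

\medskip
\pf{T:Turnovers} By Lemma \ref{L:Triangle}, $\Pi$ lies in one component $U$ of the complement of the cutting planes. The components are convex, so $H$ preserves no other one. Thus the turnover lies in a unique component $N_{P'}$ of the Dunbar decomposition, even up to homotopy.

After conjugating, we may assume that $U$ contains the interior of $P'$. The closure of $U$ is tiled by repeatedly reflecting $P'$ in its ordinary faces, so these reflections generate the stabilizer of $U$. By Lemma \ref{L:FA}, we may assume that $H$ lies in the group generated by the reflections in some pairwise adjacent ordinary faces of $P'$. If there were at most three of these faces, then by Lemma \ref{L:Clique} the group $H$ would fix a finite or ideal point, or preserve a cutting plane. None of this is possible. So four faces are pairwise adjacent, and $P'$ is a generalized tetrahedron by Lemma \ref{L:Clique}. This proves (1).

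For (2), let $P$ be a generalized tetrahedron with no finite vertex, and call its $G$--translates \emph{cells}. The labels of the three edges at a vertex of a cell satisfy
\begin{equation}\label{E:Vertex}
\frac1k+\frac1{k'}+\frac1{k''}\leq1,\qquad\text{and hence}\qquad \frac1k+\frac1{k'}\leq\frac56 .
\end{equation}
We shall slice $\Delta$ by the cells, show that exactly one slice is a quadrilateral, and then examine the two possible positions of this quadrilateral.

\subsection{Tiles and their areas}\label{SS:Tiles}
The mirrors $M_1,M_2,M_3$ bound an infinite prism with cross-section $\Delta$, and this prism is a union of cells. No mirror subdivides one of its three dihedral angles, since such a mirror would be perpendicular to $\Pi$ and would cut the chamber $\Delta$. Slide the corners of $\Delta$ slightly along the edges of the prism, so that the plane through them contains no edge of a cell. From now on $\Delta$ denotes this nearby cross-section. It still misses all truncation faces.

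The cells cut $\Delta$ into convex polygons that meet side to side. We call them \emph{tiles}, and reserve the word \emph{corner} for the three vertices of $\Delta$. The sides of a tile lie in distinct ordinary faces of its cell, so a tile is a triangle or a quadrilateral. Each vertex of a tile lies on an edge of a cell and inherits its label $k$. It belongs to $2k$ tiles if it is interior to $\Delta$, to $k$ tiles if it is interior to a side of $\Delta$, and to one tile if it is a corner. The labels of the corners give the type of the triangle group $R$.

A side of a tile joins two edges of a cell. Call the vertex of the cell that is common to these edges the \emph{apex} of the side. It is the point where the two lines meet in projective space, so the two tiles along a side assign it the same apex. The three sides of a triangular tile have the same apex. The four sides of a quadrilateral have four different apexes. The second inequality in \eqref{E:Vertex} applies to the labels at the ends of any side.

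We assign to a tile the formal \emph{angle} $1/k$ at a vertex with label $k$, so that $1$ plays the role of $\pi$. The \emph{area} $a(t)$ of a tile $t$ with $n$ sides is $n-2$ minus the sum of its angles. By \eqref{E:Vertex}, triangular tiles have area at least $0$, and quadrilaterals have area at least $2-2\cdot\frac56=\frac13$. Let $\Delta'$ be a triangle that is a union of tiles, and let $\theta_1,\theta_2,\theta_3$ be the total angles of these tiles at its three vertices. Then
\begin{equation}\label{E:GB}
\theta_1+\theta_2+\theta_3+\sum_{t\subset\Delta'}a(t)=1,\qquad\text{and in particular}\qquad\theta_1+\theta_2+\theta_3\leq1 .
\end{equation}
Indeed, the left side of the equation is the sum of the numbers $n-2$, less $2$ for each interior vertex and $1$ for each vertex interior to a side of $\Delta'$. It is therefore unchanged if we use the Euclidean angles of the projective model, divided by $\pi$. For those angles the equation is clear.

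\subsection{There is exactly one quadrilateral}\label{SS:One}
If every tile were a triangle, all sides would have the same apex. This point would lie on the projective extensions of $M_1$, $M_2$ and $M_3$, so it would be the pole of $\Pi$. Then $\Pi$ would truncate a vertex of a cell, contrary to hypothesis. So some tile $Q$ is a quadrilateral.

Let the \emph{weight} $w(t)$ of a tile be its area plus its angles at any corners that it contains. Weights are nonnegative, and by \eqref{E:GB} they sum to $1$. No tile contains two corners: such a triangle would be all of $\Delta$, and such a quadrilateral would weigh at least $2-\frac56>1$. So there are three distinct corner tiles. From \eqref{E:Vertex} we obtain
\[
w(t)\geq
\begin{cases}
1-\frac56=\frac16 & \text{for a triangle with a corner,}\\[2pt]
2-\frac56-\frac56=\frac13 & \text{for a quadrilateral with no corner,}\\[2pt]
2-\frac56-\frac12=\frac23 & \text{for a quadrilateral with a corner.}
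\end{cases}
\]
The three corner tiles account for $\frac16$ each, and every quadrilateral accounts for at least $\frac13$ more. Since $\frac12+\frac23>1$, the only quadrilateral is $Q$.

All four vertices of $Q$ lie on $\partial\Delta$. For at an interior vertex, the other tiles would form a chain of triangles joining two sides of $Q$, and these two sides would have the same apex. Let $X,Y,Z$ be the corners of $\Delta$; see Figure \ref{F:Q}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!25] (1.4,0)--(2.6,0)--(3,1.3)--(1,1.3)--cycle;
\draw (0,0) node[below]{$X$}--(4,0) node[below]{$Y$}--(2,2.6) node[above]{$Z$}--cycle;
\draw (1.4,0) node[below]{$u_1$}--(2.6,0) node[below]{$u_2$}--(3,1.3) node[right]{$u_3$}--(1,1.3) node[left]{$u_4$}--cycle;
\node at (2,0.7) {$Q$};
\begin{scope}[xshift=6cm]
\fill[gray!25] (0,0)--(2,0)--(3,1.3)--(1,1.3)--cycle;
\draw (0,0) node[below]{$X$}--(4,0) node[below]{$Y$}--(2,2.6) node[above]{$Z$}--cycle;
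\draw (2,0) node[below]{$u_1$}--(3,1.3) node[right]{$u_2$}--(1,1.3) node[left]{$u_3$};
\node at (1.5,0.65) {$Q$};
\end{scope}
\end{tikzpicture}
\caption{The quadrilateral $Q$, without and with a corner}
\label{F:Q}
\end{figure}

\subsection{The case when $Q$ contains no corner}\label{SS:NoCorner}
Here $w(Q)\leq1-3\cdot\frac16=\frac12$. Two of the four vertices of $Q$ lie on the same side of $\Delta$. We may write $Q=u_1u_2u_3u_4$, with $X,u_1,u_2,Y$ in order along that side. If $u_3$ and $u_4$ also shared a side, say $YZ$, then the triangle $u_2Yu_3$ would have angles at least $\frac12$ at $u_2$ and $u_3$ and a positive angle at $Y$, contrary to \eqref{E:GB}. So $u_3\in YZ$ and $u_4\in ZX$.

At least three tiles meet at each of $u_3$ and $u_4$, so their labels are at least 3. By \eqref{E:Vertex}, one of $u_1,u_2$, say $u_1$, also has label at least 3. Thus $w(Q)\geq2-3\cdot\frac13-\frac12=\frac12$. Equality must hold, so $u_1$ and $u_4$ have label 3. The triangle $Xu_1u_4$ now has angle $\frac23$ at $u_1$, angle $\frac13$ at $u_4$ and a positive angle at $X$. This again contradicts \eqref{E:GB}, so this case does not occur.

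\subsection{The case when $Q$ contains a corner}\label{SS:Corner}
Write $Q=Xu_1u_2u_3$, with $u_1\in XY$, $u_2\in YZ$ and $u_3\in ZX$. Here $w(Q)\leq1-2\cdot\frac16=\frac23$, so the lower bound for $w(Q)$ is attained. This forces the labels of $u_1,u_2,u_3$ to be $2,3,2$. Name the vertices of the cell containing $Q$ so that $X,u_1,u_2,u_3$ lie on $CA,AB,BD,DC$, respectively. The cell is then $T[2,m,q;2,p,3]$ for some $m,q,p$. The label of $X$ is $q$, and $q\geq3$ by \eqref{E:Vertex}.

The triangle $u_1Yu_2$ has angle $\frac12$ at $u_1$ and angle $\frac13$ at $u_2$. By \eqref{E:GB}, the label of $Y$ is at least 6. All the tiles in $u_1Yu_2$ are triangles, so they share the apex $B$ of the side $u_1u_2$. Their cells are related by reflections fixing $B$, so each of them carries the labels $2,3,m$. Hence $Y$ has label $m\geq6$. In the same way, using the apex $D$, the corner $Z$ has label $p\geq6$.

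The rotation subgroup $R^+\subset R$ therefore has type $(m,q,p)$, and it remains to see that $H=R^+$. We have $-\chi(\Pi/R^+)\geq1-\frac16-\frac13-\frac16=\frac13$, while every turnover has $-\chi<1$. So $H$ has index at most 2 in $R^+$. If the index were 2, then $\Pi/H\to\Pi/R^+$ would be a double cover of a sphere by a sphere, branched over two of the three cone points. None of these has order 2, so $\Pi/H$ would have four cone points. Thus $H=R^+$. \done{T:Turnovers}

\noindent\emph{Summary.} A generalized tetrahedron with no finite vertex carries a singular turnover only if it is $T[2,m,q;2,p,3]$ with $m,p\geq6$ and $q\geq3$, and the turnover then has type $(m,q,p)$. Such turnovers do occur, as Rafalski showed \cite[Section 4.1.1]{R12}. His conjectural list for tetrahedra with finite vertices is not addressed here, since a triangular tile with a finite apex has negative area.

\end{document}
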